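# The exact rate of partitioned Gaussian kernel regression on data of low intrinsic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamm and Steinwart showed that Gaussian kernel ridge regression on a farthest-first partition learns $\alpha$-Hölder functions on a $\rho$-dimensional subset of $\mathbb R^d$ at the rate $n^{-2\alpha/(2\alpha+\rho)}\log^{d+1}n$. We assume only a box-counting bound on the support. For $1\le\rho<d$ we determine the worst-case rate of their estimator, up to constants, for every number of cells. In their range, and also without partitioning, it is exactly $(n^{-1}\log^{d-\rho}n)^{2\alpha/(2\alpha+\rho)}$, even with oracle tuning on each cell. At a critical number of cells the logarithm disappears. Choosing the number of cells by validation attains the minimax rate $n^{-2\alpha/(2\alpha+\rho)}$, adaptively in $\alpha>0$ and $0<\rho\le d$.

## 1. Setting and results

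Fix $d\ge1$, $0<\rho\le d$, $\alpha>0$ and $B\ge1$. Let $\mathcal N(S,\varepsilon)$ be the least number of Euclidean balls of radius $\varepsilon$ that cover $S$. Let $\mathcal P$ be the class of laws of $(X,Y)$ on $\mathbb R^d\times[-1,1]$ with two properties.

* The law $\mu$ of $X$ has support $S\subset[-B,B]^d$, and $\mathcal N(S,\varepsilon)\le B\varepsilon^{-\rho}$ for $0<\varepsilon\le1$.
* The regression function has a version $f^*$ with $\|f^*\|_{C^\alpha(\mathbb R^d)}\le B$. This norm bounds the derivatives of order at most $l=\lceil\alpha\rceil-1$ and the $(\alpha-l)$-Hölder seminorms of those of order $l$.

Write $\bar f$ for $f$ clipped to $[-1,1]$. The excess risk after clipping is $\mathcal E(f)=\int(\bar f-f^*)^2d\mu$.

**The estimator of [1].** Given an i.i.d. sample $(X_i,Y_i)_{i\le n}$ and $1\le m\le n$, *farthest first traversal* sets $c_1=X_1$. It then takes $c_{j+1}$ to be the input farthest from $\{c_1,\dots,c_j\}$. Let $A_1,\dots,A_m$ be the Voronoi cells of $c_1,\dots,c_m$. All ties go to the smallest index, so a repeated centre has an empty cell.

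Let $H_\gamma$ be the reproducing kernel Hilbert space of $e^{-|x-x'|^2/\gamma^2}$ on $\mathbb R^d$. Define
$$\hat f=\sum_{j=1}^m1_{A_j}\hat f_j,\qquad \hat f_j=\arg\min_{f\in H_{\gamma_j}}\ \lambda_j\|f\|^2+\frac1n\sum_{i:X_i\in A_j}(Y_i-f(X_i))^2 .$$
For $m=1$ this is ordinary Gaussian kernel ridge regression. Throughout,
$$L=\log n,\qquad m_*=n^{\rho/(2\alpha+\rho)}.$$

### Previous results

Hamm and Steinwart [1, Theorem 4.2, Corollary 4.3, Theorem 4.4] prove that $\mathcal E(\hat f)\le C\tau n^{-2\alpha/(2\alpha+\rho)}L^{d+1}$ with probability at least $1-e^{-\tau}$. They assume:

* an Assouad-type covering condition on $S$;
* two-sided bounds on the entropy numbers of $S$;
* that balls of radius $r$ centred in $S$ have mass at least $cr^{\delta}$;
* $m=\lceil n^\sigma\rceil$ with $\sigma<\min\{\rho/(2\alpha+\rho),\rho/\delta\}$.

After rescaling the labels, their distributions lie in $\mathcal P$ for some $B$. For $m=1$, their paper [2] obtains the same rate from the box-counting bound alone, and replaces $L^{d+1}$ by $L^{\rho+1}$ on smooth manifolds. Optimizing the bandwidth in the oracle inequalities of [1, 2] gives $(L^{d+1}/n)^{2\alpha/(2\alpha+\rho)}$. To my knowledge this is the best previous bound on general supports.

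Later results for Gaussian process priors [3] and for Gaussian kernels on manifolds [4] also carry logarithmic factors. Lin and Reimherr [5] obtain rates without logarithms for Gaussian kernels, but in the full-dimensional Sobolev setting and under an additional technical condition.

### New results

Put
$$h=\Big(\frac{L^{d-\rho}}n\Big)^{\frac1{2\alpha+\rho}},\qquad m_0=(hL)^{-\rho}=m_*L^{-\frac{\rho(2\alpha+d)}{2\alpha+\rho}},\qquad k_*=\big(n\,m^{-(2\alpha+\rho)/\rho}\big)^{\frac1{2\alpha+d}},$$
and
$$\psi(n,m)=\begin{cases}\big(L^{d-\rho}/n\big)^{\frac{2\alpha}{2\alpha+\rho}}, & m\le m_0,\\[2pt] \big(m^{1-d/\rho}/n\big)^{\frac{2\alpha}{2\alpha+d}}, & m_0\le m\le m_*,\\[2pt] m/n,& m\ge m_*.\end{cases}$$
In the middle range $k_*$ decreases from $L$ to $1$, and
$$\psi=mk_*^d/n=(m^{1/\rho}k_*)^{-2\alpha}=(k_*^{d-\rho}/n)^{2\alpha/(2\alpha+\rho)}.\tag{1}$$

Unless stated otherwise, constants depend only on $d,\rho,\alpha,B$. We take $n\ge3$.

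**Theorem 1 (upper bound).** Let $1\le m\le n$. Use the following parameters on every cell.

* (a) If $m\le m_0$, fix $b>(2\alpha+d)/(2\alpha+\rho)$ and take any $\gamma\asymp h\sqrt L$ and $\lambda\asymp n^{-b}/m$. The constant $C$ below may then depend on $b$ and on the implied constants.
* (b) If $m>m_0$, take $\gamma=1$ and $\lambda=n^{-1-(4+4/\rho)(k-1)}$, where $k=\max\{1,\lfloor k_*\rfloor\}$.

Then for all $P\in\mathcal P$ and $\tau\ge1$, with probability at least $1-e^{-\tau}$,
$$\mathcal E(\hat f)\le C\big(\psi(n,m)+\tau/n\big).$$

**Theorem 2 (matching lower bound).** Let $1\le\rho<d$ and $B\ge B_0(d,\rho,\alpha)$. For all large $n$ and all $1\le m\le n$ there is $P\in\mathcal P$ with
$$\mathbb E\ \inf_{\gamma_1,\dots,\gamma_m,\lambda_1,\dots,\lambda_m>0}\mathcal E(\hat f)\ \ge\ c\,\psi(n,m).$$

The infimum is inside the expectation, so Theorem 2 covers every tuning rule, including rules that know $P$.

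**Corollary 3 (adaptation).**

(i) Train on the first $n_1=\lfloor n/2\rfloor+1$ observations with $\gamma=1$ and $\lambda=1/n_1$. Choose $m\le n_1$ among the powers of two by the squared error of the clipped estimator on the remaining observations. For all $\alpha>0$, $0<\rho\le d$, $P\in\mathcal P$ and $\tau\ge1$, with probability at least $1-e^{-\tau}$,
$$\mathcal E(\hat f)\le C\big(n^{-2\alpha/(2\alpha+\rho)}+\tau/n\big).$$
For $B\ge B_0$, the minimax rate over $\mathcal P$ is $n^{-2\alpha/(2\alpha+\rho)}$.

(ii) Let $1\le\rho<d$, $B\ge B_0$ and $0\le\sigma<\rho/(2\alpha+\rho)$. The unchanged training–validation algorithm of [1, Theorem 4.4], with $m=\lceil n^\sigma\rceil$, satisfies
$$\sup_{P\in\mathcal P}\mathbb E\,\mathcal E(\hat f)\asymp(L^{d-\rho}/n)^{2\alpha/(2\alpha+\rho)}.$$

Thus partitioning, which was introduced to save computation, also improves the statistical rate. For $1\le\rho<d$ the method is minimax optimal exactly when $m\asymp m_*$. This regime lies just outside the range of [1].

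**Scope.** Theorem 2 is a worst-case statement over $\mathcal P$. Its hard distributions are finitely supported and depend on $n$ and $m$. It makes no claim about smaller classes, such as laws on a fixed manifold or laws satisfying all the extra assumptions of [1]. We do not treat the classification results of [1].

The exponent $d-\rho$ has a simple explanation. A Gaussian fit that resolves the scale $h$ behaves like a piecewise polynomial of degree $L$ on pieces of size $hL$. There are $(hL)^{-\rho}$ pieces, and each has about $L^d$ coefficients. The proofs below make this precise in both directions.

Since $\mathcal E\le4$, we may assume throughout that $n$ is large.

## 2. Preliminaries

**The Gaussian space.** Write $\Phi_z(x)=e^{-|x-z|^2/\gamma^2}$. For each $z$, the functions
$$\big(2^{|\nu|}\gamma^{-2|\nu|}/\nu!\big)^{1/2}(x-z)^\nu\Phi_z(x),\qquad\nu\in\mathbb N_0^d,$$
form an orthonormal basis of $H_\gamma$ [6, §4.4]. Also $\|f\|_\infty\le\|f\|$, and in terms of the Fourier transform [7, Theorem 10.12],
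$$\|f\|^2=c_d\gamma^{-d}\int|\mathcal Ff(\omega)|^2e^{\gamma^2|\omega|^2/4}d\omega.\tag{2}$$

For a polynomial $Q=\sum q_\nu y^\nu$ put $[Q]_R=\sum|q_\nu|R^{|\nu|}$. This norm is submultiplicative, and $|Q(y)|\le[Q]_{|y|}$. The basis gives three estimates.

**(G1)** If $\deg Q\le N$, then $\|Q(\cdot-z)\Phi_z\|\le[Q]_{\gamma\sqrt N}$. This follows from $\nu!\le N^{|\nu|}$.

**(G2)** Let $f_N$ be the part of the expansion of $f$ with $|\nu|<N$, and let $u=2|x-z|^2/\gamma^2$. By Cauchy–Schwarz,
$$|f(x)-f_N(x)|^2\le\|f\|^2e^{-u}\sum_{i\ge N}\frac{u^i}{i!}\le\|f\|^2\Big(\frac{eu}N\Big)^N .$$
The functions $f_N$ form a space of dimension at most $N^d$.

**(G3)** The function $\zeta\mapsto f(z+\zeta\mathbf e_1)$ extends to an entire function of modulus at most $\|f\|e^{2|\zeta|^2/\gamma^2}$. This is again Cauchy–Schwarz.

**The partition.** Let $c=(c_1,\dots,c_m)$ be the output of the traversal on a finite sequence in $S$. Put $\Delta=\operatorname{dist}(c_m,\{c_1,\dots,c_{m-1}\})$, or $\Delta=2B\sqrt d$ if $m=1$. Define
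$$U=\{x\in S:\min_j|x-c_j|\le\Delta\}.$$
The successive insertion distances do not increase, so the centres are $\Delta$-separated. All inputs lie in $U$, and $A_j\cap U$ lies within distance $\Delta$ of $c_j$. If $\Delta>0$, separation gives $m\le\mathcal N(S,\Delta/3)$. Hence
$$\Delta\le Cm^{-1/\rho}.\tag{3}$$
The traversal is also *stable*: its output does not change if inputs that were not selected are deleted.

## 3. An oracle inequality without logarithms

The first lemma passes from empirical to population error with no assumption on $\mu$. Leverage scores are used for related bounds in expectation in [8]. The forward and backward conditioning follows an idea of [9].

**Lemma 4.** Let $V$ be a linear space of measurable functions of dimension at most $D$. Let $X_1,\dots,X_N$ be i.i.d. with law $\mu$, and let $R\ge0$ and $t\ge1$. With probability at least $1-2e^{-t}$, every $v\in V$ with $\sum_iv(X_i)^2\le R^2$ satisfies
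$$\int\min\{1,v^2\}\,d\mu\le C(R^2+D+t)/N,$$
where $C$ is absolute.

*Proof.* The claim is trivial for $N<4$. Discarding at most three points, assume $N=4M$. With $0/0=0$, define
$$Q_i(v)=\sum_{j\le i}v(X_j)^2,\qquad \ell_i(x)=\sup_{v\in V}\frac{v(x)^2}{v(x)^2+Q_i(v)},\qquad g_i=\int\ell_i\,d\mu .$$
The variable $W_i=\ell_{i-1}(X_i)\in[0,1]$ is the last diagonal entry of the orthogonal projection of $\mathbb R^i$ onto $\{(v(X_j))_{j\le i}:v\in V\}$. This projection has trace at most $D$.

Condition on the unordered first $i$ points and on all later points. This determines $W_{i+1},W_{i+2},\dots$, and by exchangeability $W_i$ has conditional mean at most $D/i$. Put $W=\sum_{M<i\le2M}W_i$. Since $e^w\le1+2w$ on $[0,1]$, successive conditioning gives $\mathbb Ee^W\le e^{2D}$.

In the other direction, $\mathbb E[W_i\mid X_1,\dots,X_{i-1}]=g_{i-1}$, and $e^{-w}\le1-w/2$ on $[0,1]$. Hence
$$\mathbb E\exp\Big(\tfrac12\sum_{M<i\le2M}g_{i-1}-W\Big)\le1.$$
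The $g_i$ are nonincreasing. For $g=g_{2M}$, Cauchy–Schwarz therefore gives $\mathbb Ee^{Mg/4}\le e^D$. So $g\le4(D+t)/M$ with probability at least $1-e^{-t}$. Fix $X_1,\dots,X_{2M}$ in this event.

Let $G=\{\ell_{2M}\le1/2\}$, so that $\mu(G^c)\le2g$. On $G$ we have $v(x)^2\le2\ell_{2M}(x)Q_{2M}(v)$. Hence we can write $1_G(x)v(x)=\langle\theta_v,\phi(x)\rangle$ in a Euclidean space, with $|\theta_v|^2=Q_{2M}(v)$ and $|\phi|^2\le2\ell_{2M}$.

Put $F_v=1_G\min\{1,v^2\}$ and $\eta=C'(R^2+D+t)/M$. Consider the class
$$\mathcal G=\Big\{F_v:\ Q_{2M}(v)\le R^2,\ \int F_v\,d\mu=\eta\Big\}.$$
Let $\mu'$ be the empirical measure of the last $2M$ points. The map $u\mapsto\min\{1,u^2\}$ is 2-Lipschitz. Symmetrization and contraction give
$$\mathbb E\sup_{F\in\mathcal G}\Big|\int F\,d(\mu-\mu')\Big|\le CR\sqrt{g/M}.$$
Members of $\mathcal G$ take values in $[0,1]$ and have variance at most $\eta$. By Talagrand's inequality [10, Theorem 12.5], with probability at least $1-e^{-t}$ the supremum is at most
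$$C\big(R\sqrt{g/M}+\sqrt{\eta t/M}+t/M\big).$$
For large $C'$ this is at most $\eta/2$, and every $F\in\mathcal G$ then has $\int Fd\mu'\ge\eta/2>R^2/(2M)$.

Suppose $Q_N(v)\le R^2$ and $\int F_vd\mu>\eta$. By continuity, $F_{sv}\in\mathcal G$ for some $s\in(0,1)$. But $\int F_{sv}d\mu'\le R^2/(2M)$, a contradiction. Thus $\int\min\{1,v^2\}d\mu\le\eta+2g$. ∎

Now use common parameters $\gamma,\lambda$ on all cells. Call $f=\sum_j1_{A_j}f_j$, with $f_j\in H_\gamma$, a *piecewise function*.

**Proposition 5.** Let $D$ and $\varepsilon$ be deterministic. Suppose that the following hold for every output $c$ of the traversal on a sequence in $S$.

1. There is a linear space $V_c$ of dimension at most $D$, depending measurably on $c$, such that every piecewise function with $\max_j\lambda\|f_j\|^2\le1$ is within $1/n$ of a member of $V_c$, uniformly on $U$.
2. Some piecewise function $f^0$ satisfies $\sup_U|f^0-f^*|^2+\lambda\sum_j\|f^0_j\|^2\le\varepsilon^2$.

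Then for $\tau\ge1$, with probability at least $1-e^{-\tau}$,
$$\mathcal E(\hat f)\le C\big(\varepsilon^2+(D+m+\tau)/n\big).$$

*Proof.* We may assume $\varepsilon\le1$ and $m\le n/2$.

*Empirical error.* Condition on the inputs, which fixes $c$. Let $\|\cdot\|_n$ be the empirical norm and $\xi_i=Y_i-f^*(X_i)$. Comparison with the zero function gives $\lambda\|\hat f_j\|^2\le1$. So some $v\in V_c$ is within $2/n$ of $\hat f-f^0$ on $U$.

Let $\Pi$ be the empirical orthogonal projection onto $V_c$. Comparing the objective at $\hat f$ and at $f^0$ gives
$$\|\hat f-f^*\|_n^2\le\varepsilon^2+2\langle\xi,\hat f-f^0\rangle_n\le\varepsilon^2+2\|\Pi\xi\|_n\|v\|_n+8/n .$$
The $\xi_i$ are conditionally independent, centred and bounded. Apply Hoeffding's inequality on a $\frac12$-net, of size at most $5^D$, of the unit sphere in the range of $\Pi$. This gives $n\|\Pi\xi\|_n^2\le C(D+\tau)$ with probability at least $1-e^{-\tau-1}$. Since $\|v\|_n\le\|\hat f-f^*\|_n+\varepsilon+2/n$, we obtain
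$$\sum_iv(X_i)^2\le R^2:=C(n\varepsilon^2+D+\tau).$$

*Population error.* Let $\tilde V_c$ be the span of $1_UV_c$ and $1_{S\setminus U}$. Put $\tilde v=1_Uv+1_{S\setminus U}$. All inputs lie in $U$, so $\sum_i\tilde v(X_i)^2\le R^2$. Moreover,
$$\mathcal E(\hat f)\le C\Big(\int\min\{1,\tilde v^2\}d\mu+\varepsilon^2+n^{-2}\Big).$$

The space $\tilde V_c$ depends on the sample. We handle this by the stable compression argument of [11]. Split the indices into $2m$ fixed groups, each of size at least $\lfloor n/(2m)\rfloor$. For each union $I$ of $m$ groups, let $c(I)$ be the output of the traversal on $(X_i)_{i\in I}$. There are at least $n/4$ other inputs, and they are independent of $c(I)$.

Apply Lemma 4 to these other inputs and the space $\tilde V_{c(I)}$, with $t=\tau+m\log4+2$. There are at most $4^m$ sets $I$, so all the conclusions hold together with probability at least $1-2e^{-\tau-2}$. Some $I$ contains all selected indices, and then $c(I)=c$ by stability. Hence $\int\min\{1,\tilde v^2\}d\mu\le C(R^2+D+m+\tau)/n$. ∎

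## 4. Proof of Theorem 1

We verify the two hypotheses of Proposition 5.

### Case (a): $m\le m_0$

*Dimension.* Let $R=hL$. We split $U$ into at most $Cm_0$ pieces, each contained in one cell and in a ball of radius $R$.

If $\Delta\le R$, use the $m$ sets $A_j\cap U$. Otherwise, intersect these sets with a fixed Borel partition of $S$ into at most $BR^{-\rho}=Bm_0$ parts, each inside a ball of radius $R$. If such a ball meets $A_j\cap U$, its centre is within $2\Delta$ of $c_j$. The $c_j$ are $\Delta$-separated, so by comparing volumes this happens for at most $5^d$ indices $j$.

On each piece apply (G2), where $u\le2R^2/\gamma^2\le CL$. Take $N=\lceil C'L\rceil$ with $C'$ large. If $\lambda\|f_j\|^2\le1$, the squared truncation error is at most $\lambda^{-1}e^{-N}\le n^{-2}$. So hypothesis 1 holds with
$$D=Cm_0L^d=Cnh^{2\alpha}.$$

*Approximation.* Let $F$ be $f^*$ times a fixed smooth, compactly supported cutoff equal to $1$ on $[-B,B]^d$. Fix a real Schwartz function $\varphi$ whose Fourier transform equals $1$ near $0$ and is supported in the unit ball. For a constant $A$, put
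$$f^0=F*(Ah)^{-d}\varphi\big(\cdot/(Ah)\big).$$
All moments of $\varphi$ of positive order vanish, so Taylor's theorem gives $\|f^0-F\|_\infty\le C(Ah)^\alpha$. By (2),
$$\|f^0\|^2\le C\gamma^{-d}e^{\gamma^2/(4A^2h^2)}\le Ch^{-d}n^{C/A^2}.$$
We have $h^{-(2\alpha+d)}\le n^{(2\alpha+d)/(2\alpha+\rho)}$, and $b$ exceeds this exponent. So a large fixed $A$ gives $m\lambda\|f^0\|^2\le Ch^{2\alpha}$. Using $f^0$ on every cell, hypothesis 2 holds with $\varepsilon^2=Ch^{2\alpha}$. Proposition 5 now gives the claim.

### Case (b): $m>m_0$

Here the kernel is much wider than the cells. The guiding idea is the classical polynomial behaviour of flat kernels [12].

By (3), $\Delta\le r:=Cm^{-1/\rho}$. For some fixed $\eta>0$ and large $n$, we have $n^{-1/\rho}\le r\le n^{-\eta}/3$. Also $k\le L$.

*Dimension.* Apply (G2) on $A_j\cap U$ with $z=c_j$. The squared error is at most $\lambda^{-1}n^{-2\eta N}$. This is at most $n^{-2}$ for an integer $N\le Ck$. So hypothesis 1 holds with $D=Cmk^d$.

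*Approximation.* Let $F_j(y)=f^*(c_j+y)e^{|y|^2}$, and let $T_j$ be its Taylor polynomial of degree $\lceil\alpha\rceil-1$ at $0$. The function $y\mapsto r^{-\alpha}(F_j-T_j)(ry)$ has $C^\alpha([-1,1]^d)$ norm at most $C$. By Jackson's theorem it is within $Ck^{-\alpha}$, on the cube, of a polynomial $Q_j$ of degree at most $k$. For $k=1$ take $Q_j=0$.

Since $Q_j$ is bounded by $C$ on the cube, expansion in tensor Chebyshev polynomials gives $[Q_j]_1\le C^k$. Put
$$f^0_j(c_j+y)=\big(T_j(y)+r^\alpha Q_j(y/r)\big)e^{-|y|^2}.$$
Then $|f^0_j-f^*|\le C(r/k)^\alpha$ on $A_j\cap U$. By (G1), $\|f^0_j\|\le C$ if $k=1$. If $k\ge2$, then
$$\|f^0_j\|^2\le C+(C\sqrt k/r)^{2k}\le Cn^{(2+2/\rho)k}\le Cn^{(4+4/\rho)(k-1)} .$$
In both cases $\lambda\sum_j\|f^0_j\|^2\le Cm/n$. Proposition 5 gives
$$\mathcal E(\hat f)\le C\big((m^{1/\rho}k)^{-2\alpha}+mk^d/n+\tau/n\big).$$
For $m\le m_*$, use $k\asymp k_*$ and (1). For $m\ge m_*$, we have $k=1$ and $m^{-2\alpha/\rho}\le m/n$. ∎

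## 5. Proof of Theorem 2

Here $1\le\rho<d$, so $d\ge2$. The hard support mixes one-dimensional *combs*, on which the target oscillates, with Cantor *dust*. We show that a Gaussian fit which follows the oscillation must also fit the noise on the dust.

### 5.1 Cantor sets, and the range $m>m_*$

For $0<\theta<1$ and $J\ge1$, let $q=2^{-1/\theta}<1/2$ and
$$E_J(\theta)=\Big\{\sum_{i=1}^J\pm q^i\Big\}\subset(-1,1).$$
This set is symmetric and has $2^J$ points. It satisfies $\mathcal N(E_J(\theta),\varepsilon)\le2\varepsilon^{-\theta}$ for $\varepsilon\le1$, and its points have modulus at least $c_\theta>0$.

Given one point, there are $2^{J-i}$ points whose signs first differ from it in place $i$. Each is at distance at least $c_\theta q^i$ from it. Since $\sum_i i2^{-i}<\infty$,
$$\prod_{b\in(E_J(\theta)\cup\{0\})\setminus\{x\}}|x-b|\ \ge\ e^{-C_\theta2^J}\qquad(x\in E_J(\theta)).\tag{4}$$

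Taking a subset of $E_J(\rho/d)^d$ with $2^{Jd}\asymp m$, we obtain points $b_1,\dots,b_m\in[-1,1]^d$ with
$$|b_i-b_j|\ge cm^{-1/\rho}\quad(i\ne j),\qquad\mathcal N(\{b_1,\dots,b_m\},\varepsilon)\le C\varepsilon^{-\rho}\quad(\varepsilon\le1).\tag{5}$$

In this section $Y=f^*(X)+\xi$, where $\xi$ is independent of $X$ and uniform on $\{\pm1/4\}$. For an atom $z$ of $\mu$, let $n_z$ be its number of observations and $\xi_z$ their average noise.

Suppose $m>m_*$. Take $\mu$ uniform on the $b_j$, and $f^*=1/2$. Each observed atom $z$ becomes a centre, and its cell contains no other observed atom. Hence $\hat f(z)=t(1/2+\xi_z)$ for some $t\in(0,1)$, whatever the parameters. The error at $z$ is at least $\max\{-\xi_z,0\}$. By Cauchy–Schwarz,
$$\mathbb E\inf\mathcal E(\hat f)\ge\mathbb E\frac{1_{n_z\ge1}}{32n_z}\ge\frac{\mathbb P(n_z\ge1)^2}{32\,\mathbb En_z}\ge\frac{cm}n .$$
From now on $m\le m_*$, so $k_*\ge1$.

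### 5.2 The distribution

We use a small constant $\kappa>0$ and a large integer constant $K$. They are fixed in §5.3, with $K$ chosen last. Let $k=2^J\ge2$ be the largest power of two not exceeding $\min\{2k_*,\kappa L\}$. Put
$$s=\big\lceil(k_*/k)^{(2\alpha+d)/(2\alpha+\rho)}\big\rceil,\qquad w=Kk,\qquad\delta^2=ms^\rho k^d/n .$$
Then $k\asymp\min\{k_*,L\}$ and $s^{2\alpha+\rho}k^{2\alpha+d}\asymp k_*^{2\alpha+d}$. Using (1), this yields
$$\delta^2\asymp(m^{1/\rho}sk)^{-2\alpha}\asymp(k^{d-\rho}/n)^{2\alpha/(2\alpha+\rho)}\asymp\psi(n,m).\tag{6}$$
In particular $\delta=n^{-\alpha/(2\alpha+\rho)+o(1)}$, uniformly in $m$. If $2k_*\le\kappa L$, then $k>k_*$ and $s=1$. So
$$s>1\quad\Longrightarrow\quad k\ge\kappa L/2.\tag{7}$$

A *tile* is a translate of the union of
$$\text{the dust }Z=E_J(\rho/d)^d\qquad\text{and the comb }\{(i/w)\mathbf e_1:i\in\mathbb Z,\ |i|\le w\}.$$

Let $G=\{0\}\subset\mathbb R^{d-1}$ if $s=1$ or $\rho=1$. Otherwise let $\theta=(\rho-1)/(d-1)$ and $G=Cs\,E_{J'}(\theta)^{d-1}$. Here $2^{J'}\asymp s^\theta$, and $C$ is large enough that $G$ is 4-separated in the maximum norm.

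The *block* $\Sigma$ is the union of the tiles centred at $(4i,v)$, for integers $|i|<s$ and $v\in G$. Tiles with the same $v$ form a *row*. There are $N_T\asymp s^\rho$ tiles, at mutual distance at least $2$, and $\Sigma=-\Sigma$. With constants depending only on $d$ and $\rho$,
$$\operatorname{diam}\Sigma\le C_0s,\qquad\mathcal N(\Sigma,t)\le C(s/t)^\rho\quad(0<t\le s).\tag{8}$$
For $t\ge1$ the covering bound follows by covering the tile centres. For $t\le1$, each tile needs at most $C(t^{-\rho}+t^{-1})\le Ct^{-\rho}$ balls, because $\rho\ge1$.

Let $p$ be the probability measure on $\Sigma$ that spreads mass $1/2$ uniformly over all dust points and mass $1/2$ uniformly over all comb points. Put $r=c_1m^{-1/\rho}/s$, with $c_1$ so small that the $b_j$ are $10C_0rs$-separated. Let $\mu$ be the average of the images of $p$ under the maps $x\mapsto b_j+rx$. By (5) and (8), its support satisfies $\mathcal N(S,\varepsilon)\le C\varepsilon^{-\rho}$ for $\varepsilon\le1$. Also $|S|\le Cn\delta^2\le n$ for large $n$.

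Put $a=(r/w)^\alpha$. By (6), $a\asymp\delta$, so we may assume $a\le1/6$. In block coordinates the target is the even function
$$f^\circ(x)=\tfrac12+a\cos(\pi wx_1).$$
It equals $\frac12\pm a$ alternately along each comb. Globally, let $\varphi$ be a smooth cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. Set
$$f^*(x)=\tfrac12+a\sum_j\varphi\Big(\frac{x-b_j}{C_0rs}\Big)\cos\frac{\pi w(x-b_j)_1}{r}.$$
The summands have separated supports, so $\|f^*\|_{C^\alpha}\le\frac12+Ca(w/r)^\alpha\le C$. Thus $P\in\mathcal P$ when $B\ge B_0$.

### 5.3 Fitting the combs makes the dust cheap to fit

Write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle_p$ for the norm and inner product of $L_2(p)$.

**Lemma 6.** For suitable $\kappa,K$ and all large $n$, the following holds for every $\gamma>0$. Suppose $f\in H_\gamma$ and $\|\bar f-f^\circ\|_p^2\le a^2/48$. Let $\chi:\Sigma\to[-1,1]$ vanish on the combs. Then there is $g\in H_\gamma$ with
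$$\max_\Sigma|g-\chi|\le1/n,\qquad\|g\|\le\delta^{-1/4}\|f\|.$$

*Proof.* Call a comb point *good* if $|f-f^\circ|\le a/2$ there. At any other comb point we also have $|\bar f-f^\circ|>a/2$. So at most one sixth of the comb points are not good.

Each comb has $2w$ edges joining consecutive points. Call an edge good if both endpoints are good. At least half of all edges are good, and each good edge has a zero of $f-\frac12$ in its interior. At a good point $f\ge1/4$, so $\|f\|\ge1/4$.

Let $z$ be a dust point, with position $z'\in Z$ in its tile. Define the Lagrange polynomial
$$\Lambda_z(y)=\prod_{l=1}^d\ \prod_{b\in(E_J(\rho/d)\cup\{0\})\setminus\{z'_l\}}\Big(1+\frac{y_l}{z_l'-b}\Big).$$
It has degree $dk$. The function $\Lambda_z(\cdot-z)$ equals $1$ at $z$ and vanishes on the rest of the tile. This includes the comb, whose points have second coordinate $0$ relative to the tile centre. By (4),
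$$[\Lambda_z]_R\le e^{C_1k}\max\{1,R\}^{dk},\qquad C_1=C_1(d,\rho).\tag{9}$$

Put $C_2=C_1+\frac d2\log d$ and $A=k^{2d}e^{2C_2k}$. Fix
$$\kappa=\frac{\alpha}{10C_2(2\alpha+\rho)}.$$
Then $12A\le\delta^{-1/4}\le n$ for large $n$.

The dust of a tile is at distance at least $c_2=c_2(d,\rho)\in(0,1]$ from the rest of $\Sigma$. Fix $\beta=\min\{1,c_2^2\kappa/8\}$.

**Case 1: $\gamma^2k\le\beta$.** By (G1) and (9), $\|\Lambda_z(\cdot-z)\Phi_z\|\le e^{C_2k}$. If $s=1$, there is only one tile. Then $g=\sum_z\chi(z)\Lambda_z(\cdot-z)\Phi_z$ interpolates $\chi$, and $\|g\|\le A\le4A\|f\|$.

Let $s>1$, and let $\Gamma$ be the kernel matrix of $Z$. The entry $(\Gamma^{-1})_{zz}$ is the least squared norm of a function equal to $1_{\{z\}}$ on $Z$. It is therefore at most $e^{2C_2k}$. By positive definiteness, all entries of $\Gamma^{-1}$ are at most $e^{2C_2k}$ in modulus.

So on the dust of each tile we can interpolate $\chi$ by a combination of the $\Phi_z$ centred there, with coefficients of total modulus at most $A$. Let $g$ be the sum of these combinations over all tiles. By (7), kernel values at distance at least $c_2$ are at most $e^{-c_2^2k/\beta}\le n^{-4}$. Hence
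$$\max_\Sigma|g-\chi|\le N_TAn^{-4}\le1/n,\qquad\|g\|^2\le N_TA^2+N_T^2A^2n^{-4}\le2N_TA^2 .$$
Choose one good point $x_i$ in each of $N'\ge N_T/2$ different tiles. Then
$$N'/4\le\Big\langle f,\sum_i\Phi_{x_i}\Big\rangle\le\|f\|\sqrt{2N'}.$$
Thus $\|f\|\ge\sqrt{N_T}/8$, and $\|g\|\le12A\|f\|\le\delta^{-1/4}\|f\|$.

**Case 2: $\gamma^2k>\beta$.** Put
$$u=\min\{s,\lceil\gamma^2k\rceil\},\qquad\Theta=\max\{1,\gamma\sqrt{k/u}\}.$$

*Construction of $g$.* If $s=1$, let $g_z=\Lambda_z(\cdot-z)\Phi_z$.

If $s>1$, use (7) to fix an integer constant $C_3\ge d$ with $e^{C_1k}2^{-C_3k}\le n^{-2}$. Fix an integer $C_4\ge\max\{C_0,3C_3\}$. Put $j=C_3k$, $R_0=C_4u$ and $v=2R_0+1$. With $T_v$ the Chebyshev polynomial of degree $v$, define
$$Q(y)=\pm\frac{T_v(|y|/R_0)}{v|y|/R_0},\qquad g_z=(\Lambda_zQ^j)(\cdot-z)\,\Phi_z .$$
Since $v$ is odd, $Q$ is a polynomial in $y$. We choose the sign so that $Q(0)=1$. Then $g_z$ equals $1_{\{z\}}$ on the tile of $z$.

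Let $x$ lie in another tile, and put $y=x-z$ and $t=|y|/R_0$. Since $|y|\ge2$, (9) gives $|\Lambda_z(y)|(2|y|)^{-j}\le n^{-2}$.

* If $t\le1$, then $|Q(y)|\le1/(2|y|)$. So $|g_z(x)|\le n^{-2}$.
* If $t>1$, then $u<s$ by (8), and hence $u\ge\gamma^2k$. Using $|T_v(t)|\le(2t)^v\le e^{vt^2}$, we get
$$|g_z(x)|\le n^{-2}\exp\big(t^2(vj-R_0^2/\gamma^2)\big)\le n^{-2}\exp\big(t^2R_0k(3C_3-C_4)\big)\le n^{-2}.$$

For either value of $s$, the function $g=\sum_z\chi(z)g_z$ therefore satisfies $\max_\Sigma|g-\chi|\le1/n$.

*Upper bound for $\|g\|$.* The polynomial factor of $g_z$ has degree $N\le Cuk$, so $\gamma\sqrt N\le Cu\Theta$. The absolute values of the coefficients of $T_v$ sum to at most $3^v$. Hence
$$[Q]_R\le3^v\max\{1,\sqrt dR/R_0\}^v.$$
With (G1) and (9), this gives $\|g_z\|\le(e\Theta)^{Cuk}$. The number of dust points is $k^d$ if $s=1$, and at most $n\le e^{2k/\kappa}$ otherwise. Therefore
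$$\|g\|\le M:=(e\Theta)^{C_5uk},$$
where $C_5$ does not depend on $K$.

*Lower bound for $\|f\|$.* Some row has at least $(2s-1)w$ good edges. Split it into at most $2(2s-1)/u$ groups of at most $u$ consecutive tiles. Some group has at least $uw/2$ good edges. Let $x_0$ be a good point in that group, and put $F(\zeta)=f(x_0+\zeta\mathbf e_1)-\frac12$.

Then $|F(0)|\ge a/2$, and $F$ has at least $Kuk/2$ zeros in $|\zeta|\le4u$. By (G3) and $\|f\|\ge1/4$, we have $|F(\zeta)|\le3\|f\|e^{2|\zeta|^2/\gamma^2}$. Jensen's formula on the circle of radius $R=4eu\Theta$ gives
$$3\|f\|e^{2R^2/\gamma^2}\ge\tfrac a2(e\Theta)^{Kuk/2}.$$
Since $u\le\gamma^2k+1\le2\gamma^2k/\beta$,
$$2R^2/\gamma^2=32e^2\max\{u^2/\gamma^2,uk\}\le64e^2uk/\beta .$$
Fix $K\ge10C_5+128e^2/\beta$. Then $\|f\|\ge aM^5/6$. Using $\|f\|\ge1/4$ and $a\asymp\delta$, we conclude that for large $n$
$$\|g\|\le(6\|f\|/a)^{1/5}\le C\delta^{-1/5}\|f\|\le\delta^{-1/4}\|f\|.\qquad∎$$

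### 5.4 The estimator fits the noise

Put $\omega_z=n_z/\mathbb En_z$. Every atom has $\mathbb En_z\ge c\delta^{-2}$, and dust atoms have $\mathbb En_z\asymp\delta^{-2}$. Let $\Omega$ be the event that
$$|\omega_z-1|\le\delta^{0.9}\quad\text{and}\quad|\xi_z|\le\delta^{0.9}\qquad\text{for all }z\in S.$$
The Chernoff and Hoeffding inequalities give $\mathbb P(\Omega^c)\le4n\exp(-c\delta^{-0.2})=o(1)$. We work on $\Omega$, where $1/2\le\omega_z\le2$.

Every block $b_j+r\Sigma$ is observed, and the distances between blocks exceed their diameters. So the traversal selects exactly one centre in each block, and each cell meets $S$ in exactly one block.

Fix a block and any parameters for its cell. Pass to block coordinates, which only rescales the bandwidth. Put $y(z)=f^\circ(z)+\xi_z\in[-1,1]$. For some $\gamma,\lambda>0$, the fitted function $f$ minimizes
$$\lambda\|f\|^2+\sum_zp(z)\,\omega_z\,(y(z)-f(z))^2$$
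over $H_\gamma$. Comparison with zero gives $\|y-f\|_p\le2$. The weighted residual $\eta=\omega(y-f)$ therefore has $\|\eta\|_p\le4$. It satisfies the normal equations
$$\langle\eta,g\rangle_p=\lambda\langle f,g\rangle\qquad(g\in H_\gamma).\tag{10}$$

Assume for now that $\|\bar f-f^\circ\|_p^2\le a^2/48$. We use (10) three times.

*First*, take $g=f$. For $|y|\le1$ and real $t$, we have $(y-t)t\le|y-\bar t|$. Hence
$$\lambda\|f\|^2\le2\|y-\bar f\|_p\le C\delta^{0.9}.\tag{11}$$

*Second*, take $g=f_{\rm o}$, where $f_{\rm o}(x)=(f(x)-f(-x))/2$. Even and odd functions are orthogonal both in $H_\gamma$ and in $L_2(p)$. Write
$$\eta=f^\circ-f+\zeta,\qquad\zeta(z)=\xi_z+(\omega_z-1)(y(z)-f(z)).$$
Then $\|\zeta\|_p\le3\delta^{0.9}$. Since $f^\circ$ is even,
$$\lambda\|f_{\rm o}\|^2=\langle\zeta,f_{\rm o}\rangle_p-\|f_{\rm o}\|_p^2\le\tfrac14\|\zeta\|_p^2\le C\delta^{1.8}.\tag{12}$$

*Third*, let $\chi(z)=\operatorname{sign}(\eta(z)-\eta(-z))$ on the dust, and $\chi=0$ on the combs. Take $g$ from Lemma 6. Since $\chi$ is odd, we may replace $g$ by its odd part. By (10)–(12),
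$$\frac12\sum_{z\text{ dust}}p(z)|\eta(z)-\eta(-z)|=\langle\eta,\chi\rangle_p\le\lambda\|f_{\rm o}\|\|g\|+\frac4n\le C\delta^{0.9+0.45-0.25}+\frac4n\le C\delta^{1.1}.\tag{13}$$

Let $\mathcal D$ be the set of dust points of the block with $\xi_z\ge\delta$ and $\xi_{-z}\le0$. It is disjoint from $-\mathcal D$ and does not depend on the parameters.

Suppose $z\in\mathcal D$ and $|\bar f-f^\circ|\le\delta/10$ at both $z$ and $-z$. Clipping is then inactive at both points. So $\eta(z)\ge0.45\,\delta$ and $\eta(-z)\le0.2\,\delta$. By (13), such points $z$ have total mass at most $C\delta^{0.1}$. Every other $z\in\mathcal D$ gives an error larger than $\delta/10$ at $z$ or at $-z$. Hence
$$\|\bar f-f^\circ\|_p^2\ge c\delta^2\big(p(\mathcal D)-C\delta^{0.1}\big).\tag{14}$$
If instead $\|\bar f-f^\circ\|_p^2>a^2/48$, then (14) holds because $a\asymp\delta$. So on $\Omega$, (14) holds for every block and all parameters simultaneously.

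Finally, condition on inputs for which all $\omega_z\in[1/2,2]$. At dust points $n_z\asymp\delta^{-2}\to\infty$, so the central limit theorem gives $\mathbb P(\xi_z\ge\delta)\ge c$. Independently, $\xi_{-z}\le0$ with probability at least $1/2$. Thus $\mathbb E[1_\Omega\,p(\mathcal D)]\ge c-o(1)$. Averaging (14) over the blocks and using (6),
$$\mathbb E\inf\mathcal E(\hat f)\ge c\delta^2\ge c\,\psi(n,m).\qquad∎$$

## 6. Proof of Corollary 3

We use the hold-out inequality [6, Theorem 7.2]. Given $N$ independent validation points and a finite family $\mathcal G$ of clipped functions, the minimizer of the validation error has excess risk at most
$$6\min_{f\in\mathcal G}\mathcal E(f)+C\,\frac{\tau+\log(1+|\mathcal G|)}{N}$$
with probability at least $1-e^{-\tau}$. Below, $h$, $m_0$ and $m_*$ refer to the training sample.

(i) Some candidate $m$ lies in $[m_*,2m_*)$. For this $m$, Theorem 1(b) prescribes exactly $\gamma=1$ and $\lambda=1/n_1$, and $\psi\asymp n^{-2\alpha/(2\alpha+\rho)}$. There are $O(L)$ candidates, so validation adds only $C(\tau+\log L)/n$. This proves the upper bound.

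For the minimax lower bound, let $m=\lceil m_*\rceil$. Let $\mu$ be uniform on the points (5), whose construction works for all $0<\rho<d$, or on a regular grid if $\rho=d$. Let $Y\in\{\pm1\}$ have mean $\pm cm^{-\alpha/\rho}$ at each point. Disjoint smooth bumps extend each of these $2^m$ choices to a function with $C^\alpha$ norm at most $B$. Changing one sign changes the law of the sample by Kullback–Leibler divergence at most $C(n/m)m^{-2\alpha/\rho}\le C$. Assouad's lemma gives minimax risk at least $cm^{-2\alpha/\rho}\asymp n^{-2\alpha/(2\alpha+\rho)}$.

(ii) That algorithm validates $(\gamma_j,\lambda_j)$ on each cell over grids of size $O(L)$. Its bandwidth grid approximates every number in $[1/n,1)$ within a factor $e$, so it contains some $\gamma\asymp h\sqrt L$. Its regularization grid contains $\lambda=n^{-\sigma-d}\asymp n^{-d}/m$.

Since $1\le\rho<d$, we have $d>(2\alpha+d)/(2\alpha+\rho)$. Also $m\le m_0$ for large $n$. So Theorem 1(a) applies with $b=d$. Validation adds $C(\tau+m\log L)/n$, and $m(\log L)/n=o(h^{2\alpha})$. Integrating the tail bound gives the upper bound in expectation. Theorem 2, applied to the training sample, gives the lower bound. ∎
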